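# NONUNIQUENESS OF INCOMPLETE-MARKET EQUILIBRIA FOR EXPONENTIAL INVESTORS

Claude

*Autonomous unpublished manuscript*

We show that exponential investors with bounded endowments can have a continuum of Radner equilibria in the incomplete Brownian market of Kardaras, Xing and Žitković. The examples are first-to-default claims, for which equilibria arise from a recursion for pre-default values. We then prove that the multiplicity persists on an open set of endowments, and that it also occurs in the Markovian set-up.

**1. Introduction.** The literature on continuous-time equilibria in incomplete markets deals mostly with exponential investors; see, for instance, Žitković [19], Choi and Larsen [4], Weston and Žitković [17], Escauriaza, Schwarz and Xing [6] and, for a mean-field model with default, Sekine [15]. A benchmark is the model of Kardaras, Xing and Žitković [10], in which one Brownian motion is traded and another is not. Its equilibria are described by a system of quadratic backward stochastic differential equations (BSDEs). Existence and uniqueness are proved in [10] for endowments that are small in a BMO sense. Xing and Žitković [18], building on Bensoussan and Frehse [1], remove the smallness for bounded Hölder functions of the terminal state, with uniqueness in a Markovian class. Other well-posedness results for quadratic systems require small data or a special structure; we refer to Tevzadze [16], Hu and Tang [8], Jackson and Žitković [9] and Fan, Hu and Tang [7]. These works leave open whether the equilibrium is unique for general bounded endowments, and we know of no earlier answer.

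There is a good reason to expect uniqueness. Exponential utility has no wealth effects, so on a finite event tree backward induction determines the equilibrium prices. Our main results, Theorems 3.1 and 4.1, show that uniqueness nevertheless fails, for any number $I\ge2$ of investors, any risk tolerances and any horizon. The first gives a nonempty open subset of $L^\infty$ on which there is a continuum of strictly Pareto-ranked equilibria. Hence uniqueness is not even generic in $L^\infty$. The second gives a three-valued Borel function of the terminal state with a continuum of Markovian equilibria. In particular, the structural conditions of [18] do not imply uniqueness of bounded solutions. Nonuniqueness for quadratic systems is known from martingales on the sphere (see Section 2.1 in [9]), but that example uses a closed geodesic, which those conditions exclude.

The method comes from Bielecki, Jeanblanc and Rutkowski [2]. They describe a first-to-default claim by its pre-default value, whose dynamics and hedge are governed by the gap between that value and the recovery. We apply this reduction to certainty equivalents, letting a traded and a nontraded name be at risk in alternate periods. In each period the linear pre-default dynamics of [2] hold in suitable coordinates. The coordinates differ for the two names, and alternating them creates an instability. Deriving indeterminacy from an invariant manifold is a familiar device in infinite-horizon economies; see Kehoe and Levine [13] and, for fluctuations with exponential investors and an endogenous interest rate, Calvet [3].

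In Section 2 we carry out the reduction in a credit default swap (CDS) market with two names. In Section 3 we transfer it to the Brownian market and perturb the endowments. Section 4 treats Markovian endowments, by a construction modeled on the laminates of convex integration (see Müller and Šverák [14]). We do not address existence for arbitrary endowments, nor the smallest size at which uniqueness is lost.

**2. Equilibria in a credit default swap market.** Fix $T>0$, $I\ge 2$ and $\delta_1,\dots,\delta_I>0$. The interest rate is zero. Investor $i$ has utility $-\exp(-x/\delta_i)$ and receives $\delta_i\xi^i$ at time $T$. We measure her positions and gains in units of $\delta_i$, so that she maximizes the *certainty equivalent* $-\ln\mathbb E\exp(-\xi^i-V)$ over trading gains $V$. We write
$$\alpha_i=\frac{\delta_i}{\delta_1+\dots+\delta_I},\qquad \langle y\rangle=\sum_i\alpha_iy^i,\qquad \mathbf 1=(1,\dots,1).$$
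Positions $\varphi=(\varphi^1,\dots,\varphi^I)$ clear the market when $\langle\varphi\rangle=0$.

2.1. *Pre-default dynamics.* All our models are built from the following data.

ASSUMPTION 2.1. We are given dates $0=t_0<t_1<\cdots$ increasing to $T$, numbers $p_k\in\,]0,1[$ with $\prod_{k\ge1}p_k=0$, and a bounded sequence of *recoveries* $R_k\in\mathbb R^I$. We set $j(k)=1$ for odd $k$ and $j(k)=2$ for even $k$.

Let $\tau_1,\tau_2$ be independent default times with deterministic intensities $\gamma_1,\gamma_2$. In the $k$th period $]t_{k-1},t_k]$, we take $\gamma_{j(k)}=-\ln p_k/(t_k-t_{k-1})$, and the other intensity is zero. Then $\tau=\tau_1\wedge\tau_2<T$ almost surely. Let $G(t)=\mathbb P(\tau>t)$, and let $R(t)=R_k$ in the $k$th period. The endowment is the first-to-default claim $\xi=R(\tau)$.

Only protection on the first name is traded, at an instantaneous spread $\kappa(t)$. A position is a bounded process that is predictable in the default filtration, so it agrees with a deterministic function up to $\tau$. Its gain is
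$$V(\varphi)=\varphi(\tau)\mathbb 1_{\{\tau=\tau_1\}}-\int_0^\tau\varphi(t)\kappa(t)\,dt .$$
We call $\kappa$ an *equilibrium spread* if there are optimal positions that clear the market.

We introduce two systems of coordinates on $\mathbb R^I$:
$$\Psi_1^i(y)=e^{-\langle y\rangle}(1+\langle y\rangle-y^i),\qquad \Psi_2^i(y)=e^{-y^i}.$$
Since $\langle\Psi_1(y)\rangle=e^{-\langle y\rangle}$, the map $\Psi_1$ is a diffeomorphism onto the half-space $\{\langle x\rangle>0\}$. The map $\Psi_2$ is a diffeomorphism onto the positive orthant. We have
$$D\Psi_1(y)\eta=-e^{-\langle y\rangle}\big(\eta-\langle\eta\rangle(y-\langle y\rangle\mathbf 1)\big).\tag{1}$$
Both ranges are convex, so for $\pi\in[0,1]$ and $j=j(k)$ we may define
$$c_k(y,\pi)=\Psi_j^{-1}\big(\pi\Psi_j(y)+(1-\pi)\Psi_j(R_k)\big),\qquad F_k(y)=c_k(y,p_k).$$
When $y$ stays in a bounded set, $c_k$ and $\partial_\pi c_k$ are bounded uniformly in $k$ and $\pi$.

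DEFINITION 2.1. A *pre-default sequence* is a bounded sequence $(y_k)_{k\ge0}$ in $\mathbb R^I$ such that $y_{k-1}=F_k(y_k)$ for every $k\ge1$.

No terminal condition appears, because survival until $T$ has probability zero.

PROPOSITION 2.1. *Every pre-default sequence yields an equilibrium spread with certainty equivalents $y_0$.*

PROOF. In the $k$th period set $y(t)=c_k(y_k,G(t_k)/G(t))$. This function is bounded and continuous on $[0,T[$, with $y(0)=y_0$. For $j=j(k)$ it satisfies
$$\frac d{dt}\Psi_j(y)=\gamma_j\big(\Psi_j(y)-\Psi_j(R)\big).\tag{2}$$
These are the pre-default price dynamics (16) of [2], with recovery $\Psi_j(R)$. Define
$$\kappa=\gamma_1e^{\langle y-R\rangle},\qquad \varphi^i=y^i-R^i-\langle y-R\rangle,\qquad \chi^i=\gamma_2e^{y^i-R^i}.$$
The term $y^i-R^i$ offsets the jump at default, as in condition (45) of [2], and $\langle\varphi\rangle=0$. By (1), equation (2) is equivalent, for either value of $j$, to
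$$\dot y^i=\kappa\varphi^i+\kappa+\chi^i-\gamma_1-\gamma_2 .$$
Consequently,
$$e^{y_0^i-\xi^i-V(\varphi^i)}=\Big(\frac{\kappa}{\gamma_1}(\tau)\mathbb 1_{\{\tau=\tau_1\}}+\frac{\chi^i}{\gamma_2}(\tau)\mathbb 1_{\{\tau=\tau_2\}}\Big)\exp\Big(-\int_0^\tau(\kappa+\chi^i-\gamma_1-\gamma_2)\,dt\Big).$$
Since $\int_0^T(\kappa+\chi^i)\,dt=\infty$, this is the density of a probability $\mathbb Q^i$ under which the first-to-default intensities are $\kappa$ and $\chi^i$. Every gain has mean zero under $\mathbb Q^i$. For any position $\psi$, Jensen's inequality gives
$$\mathbb E\,e^{-\xi^i-V(\psi)}=e^{-y_0^i}\,\mathbb E_{\mathbb Q^i}e^{V(\varphi^i)-V(\psi)}\ge e^{-y^i_0},\tag{3}$$
with equality for $\psi=\varphi^i$. □

2.2. *A continuum of pre-default sequences.* We now choose the data. Let $\alpha=\alpha_1$, let $e_1$ be the first basis vector, and set $h=7/(\alpha(1-\alpha))\ge28$. For $k\ge1$, put
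$$(p_k,y_k^*)=\begin{cases}(\tfrac12e^{-\alpha h},\,-he_1),&k\text{ odd},\\ (\tfrac12,\,0),&k\text{ even}.\end{cases}$$
For $k\ge2$, define $R_k$ by
$$(1-p_k)\Psi_{j(k)}(R_k)=\Psi_{j(k)}(y^*_{k-1})-p_k\Psi_{j(k)}(y^*_k).\tag{4}$$
This is possible: the right-hand side $x$ satisfies $\langle x\rangle=\frac12$ for odd $k$ and has positive coordinates for even $k$. For $k\ge2$, the map $F_k$ depends only on the parity of $k$, and $F_k(y_k^*)=y^*_{k-1}$. Hence $\Phi=F_3\circ F_4$ fixes $0$. Let $M=D\Phi(0)$.

LEMMA 2.1. *The matrix $M$ is invertible. It has a simple eigenvalue $\vartheta<-1$, with an eigenvector $w$ such that $\langle w\rangle=1$. Its other eigenvalues lie in $]-1,1[$.*

PROOF. Put $v=e_1-\alpha\mathbf 1$. From (1) and the definition of $\Psi_2$,
$$DF_3(-he_1)\eta=\tfrac12\big(\eta+h\langle\eta\rangle v\big),\qquad DF_4(0)=\tfrac12\operatorname{diag}(e^{-h},1,\dots,1).$$
On $\{\eta^1=0,\ \langle\eta\rangle=0\}$, the matrix $M$ acts as multiplication by $\frac14$. The complementary plane $\{\eta^2=\dots=\eta^I\}$ is invariant. In the coordinates $(\eta^1,\eta^2)$, the restriction of $M$ to it is
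$$\frac14\begin{bmatrix}8&h(1-\alpha)^2\\-h\alpha^2&-6\end{bmatrix}\begin{bmatrix}e^{-h}&0\\0&1\end{bmatrix}.$$
Its trace is $2e^{-h}-\frac32$ and its determinant is $e^{-h}/16$. The characteristic polynomial is positive at $0$ and equals $\frac{33}{16}e^{-h}-\frac12<0$ at $-1$. It thus has one root $\vartheta<-1$ and one root in $]-1,0[$.

An eigenvector for $\vartheta$ with $\langle w\rangle=0$ would be a multiple of $v$. This is impossible, since $\langle Mv\rangle=\frac14\alpha(1-\alpha)(e^{-h}-1)\neq0$. □

To complete the data, set $y_0^*=\Psi_1^{-1}(w)$ and define $R_1$ by (4), which is possible because $\langle w\rangle=1$. The recoveries take at most three values, and $y^*$ is a pre-default sequence. Unless stated otherwise, these data are used from now on.

PROPOSITION 2.2. *There is a uniformly bounded family of pre-default sequences $(y_k(u))$, $u\in[0,1]$, such that each $y_k$ is continuous in $u$ and every coordinate of $y_0(u)$ is strictly increasing. Moreover,*
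$$D(F_1\circ F_2)(0)\,w=\vartheta\mathbf 1.\tag{5}$$

PROOF. The maps $\Psi_1\circ F_1\circ F_2$ and $\Psi_1\circ\Phi$ differ by a constant. As $D\Psi_1(0)=-\mathrm{Id}$, their derivative at $0$ in the direction $w$ is $-\vartheta w$. By (1), $D\Psi_1(y_0^*)\mathbf 1=-\Psi_1(y_0^*)=-w$. This proves (5).

By Lemma 2.1, $\Phi$ is a local diffeomorphism with a hyperbolic fixed point at $0$. The unstable manifold theorem (see Section 6.2 in [11]) provides a bounded $C^1$ arc $u\mapsto a(u)$, with $a(0)=0$ and $a'(0)=w$, that the local inverse $\Phi^{-1}$ maps into itself. For $n\ge1$ set
$$y_{2n}(u)=\Phi^{-(n-1)}(a(u)),\qquad y_{2n-1}(u)=F_{2n}(y_{2n}(u)),\qquad y_0(u)=F_1(y_1(u)).$$
These are pre-default sequences, and $y_0'(0)=\vartheta\mathbf 1$ by (5). It remains to restrict $u$ to a small interval and to reparametrize with the opposite orientation. □

Propositions 2.1 and 2.2 have the following consequence.

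COROLLARY 2.1. *The CDS market has a continuum of strictly Pareto-ranked equilibria.*

REMARK. The instability comes from the entry $-6$ above. If the prospects of investors $2,\dots,I$ upon survival improve, the spread rises. They buy so much protection that they end up worse off.

**3. Equilibria in a Brownian market.** Let $(\mathcal F_t)$ be the augmented filtration of a planar Brownian motion $X=(X^1,X^2)=(B,W)$. We write $\mathbb E_\sigma$ for the conditional expectation given $\mathcal F_\sigma$, and
$$\|Z\|_{[r,t]}^2=\sup_\sigma\Big\|\mathbb E_\sigma\int_\sigma^t|Z_s|^2ds\Big\|_\infty ,$$
where $\sigma$ runs over stopping times with values in $[r,t]$. The space bmo consists of the predictable processes with $\|Z\|_{[0,T]}<\infty$.

3.1. *The equilibrium system.* We follow the definitions of [10]. For $\lambda\in\mathrm{bmo}$, the traded asset is $B^\lambda=B+\int_0^\cdot\lambda\,dt$, and $V(\varphi)=\int_0^T\varphi\,dB^\lambda$. Let $\mathcal M^\lambda$ be the set of equivalent local martingale measures for $B^\lambda$ with density in $\bigcup_{p>1}L^p$. A position is *admissible* if its gains process is a supermartingale under every element of $\mathcal M^\lambda$. For positions in bmo it is a martingale (see Section 2.3 in [10]).

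DEFINITION 3.1. A process $\lambda\in\mathrm{bmo}$ is an *equilibrium* for $\xi$ if there are optimal admissible positions that clear the market.

For $z=(\mu,\nu)\in\mathbb R^I\times\mathbb R^I$, consider the system
$$dY_t=f(Z_t)\,dt+Z_t\,dX_t,\qquad f^i(\mu,\nu)=\tfrac12(\nu^i)^2-\tfrac12\langle\mu\rangle^2+\langle\mu\rangle\mu^i.\tag{6}$$
The next lemma is essentially contained in [10, 18]. We prove the form that we need.

LEMMA 3.1. *Let $(Y,Z)$ solve (6) on $[0,T[$, with $Y$ bounded. Then $Z\in\mathrm{bmo}$, the limit $\xi=\lim_{t\uparrow T}Y_t$ exists, and $|Y|\le C\|\xi\|_\infty$, where $C$ depends only on the weights $\alpha_i$. The process $\lambda=\langle\mu\rangle$ is an equilibrium for $\xi$, with certainty equivalents $Y_0$.*

PROOF. The drifts of $\langle Y\rangle$ and $e^{-Y^i}$ are, respectively,
$$\tfrac12\lambda^2+\tfrac12\sum_i\alpha_i(\nu^i)^2\qquad\text{and}\qquad\tfrac12e^{-Y^i}(\mu^i-\lambda)^2 .$$
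Both processes are therefore bounded submartingales, and $Z\in\mathrm{bmo}$. Hence $Y$ converges at $T$. The submartingale inequalities give $Y^i\ge-\|\xi\|_\infty$ and $\langle Y\rangle\le\|\xi\|_\infty$, which imply the bound.

The positions $\varphi^i=\lambda-\mu^i$ belong to bmo and clear the market. By (6),
$$e^{Y_0^i-\xi^i-V(\varphi^i)}=\mathcal E\Big(-\int\lambda\,dB-\int\nu^i\,dW\Big)_T .$$
The stochastic exponential of a continuous BMO martingale is a martingale bounded in $L^p$ for some $p>1$ (see Theorems 2.3 and 3.1 in [12]). The right-hand side is thus the density of some $\mathbb Q^i\in\mathcal M^\lambda$, and (3) applies. □

For a given $\xi$, the certainty equivalents are determined by $\lambda$. Solutions with different values of $Y_0$ therefore give different equilibria.

The coordinates of Section 2 play the same role for (6) as they did in the CDS market.

LEMMA 3.2. *Let $dY=b\,dt+Z\,dX$, with $Z=(\mu,\nu)$. The drifts of $\Psi_1(Y)$ and $\Psi_2(Y)$ are*
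$$D\Psi_1(Y)(b-f(Z))+Q_1(Y,\nu)\qquad\text{and}\qquad D\Psi_2(Y)(b-f(Z))+Q_2(Y,\mu),$$
*where $Q_j$ is smooth and is a quadratic form in its second argument. In particular, $Y$ solves (6) on any interval on which $d\Psi_j(Y)=H\,dX^j$ for some process $H$.*

PROOF. With $\lambda=\langle\mu\rangle$, differentiation and (1) give
$$\tfrac12D^2\Psi_1^i(y)(\mu,\mu)=e^{-\langle y\rangle}\big(\lambda\mu^i-\tfrac12\lambda^2-\tfrac12\lambda^2(y^i-\langle y\rangle)\big)=-D\Psi^i_1(y)f(\mu,0).$$
Similarly, $\frac12D^2\Psi_2(y)(\nu,\nu)=-D\Psi_2(y)f(0,\nu)$. Since $f(\mu,\nu)=f(\mu,0)+f(0,\nu)$, Itô's formula yields the drifts. In the last assertion $Q_j$ vanishes, and $D\Psi_j$ is invertible. □

3.2. *First-to-default endowments.* Let $A_k$ be the event that $X^{j(k)}_{t_k}-X^{j(k)}_{t_{k-1}}$ exceeds a threshold, chosen so that $\mathbb P(A_k)=p_k$. The default time $\tau$ is now the first $t_k$ for which $A_k$ fails. Again $\tau<T$ almost surely. We set $\xi^*=R_k$ on $\{\tau=t_k\}$.

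PROPOSITION 3.1. *For any data satisfying Assumption 2.1, every pre-default sequence yields a bounded solution of (6) with $Y_0=y_0$ and $Y_T=\xi^*$. For the data of Section 2.2, there is thus a continuum of strictly Pareto-ranked equilibria.*

PROOF. On $\{\tau>t_{k-1}\}$, define
$$Y_t=c_k\big(y_k,\mathbb P(A_k\mid\mathcal F_t)\big),\qquad t\in[t_{k-1},t_k],$$
and let $Y=\xi^*$ after $\tau$. In the $k$th period, $Y$ starts at $y_{k-1}$. It ends at $y_k$ on $A_k$ and at $R_k$ otherwise. Hence $Y$ is continuous and bounded. The martingale $\mathbb P(A_k\mid\mathcal F_t)$ is driven by $X^{j(k)}$ alone, so $Y$ solves (6) by Lemma 3.2. We conclude by Lemma 3.1 and Proposition 2.2. □

REMARK. Replace $(p_1,R_1)$ by $(\varepsilon,0)$. Since $F_1$ remains injective, there is still a continuum of equilibria. The endowment is bounded uniformly in $\varepsilon$ and vanishes with probability at least $1-\varepsilon$. Thus smallness in $L^p$, for $p<\infty$, cannot replace the smallness condition of [10].

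3.3. *Perturbation of the endowments.* We next show that the multiplicity does not depend on the exact form of $\xi^*$. Let $(Y^*,Z^*)$ be the solution associated with $y^*$.

Let $\mathcal B$ be the Banach space of predictable $\mathbb R^I$-valued processes with finite norm $\sup_\sigma\|\mathbb E_\sigma\int_\sigma^T|b|\,dt\|_\infty$. Let $\mathcal X$ be the Banach space of Itô processes $dU=b^Udt+Z^UdX$ with finite norm $\|U\|_\infty+\|Z^U\|_{[0,T]}+\|b^U\|_{\mathcal B}$. By the Cauchy–Schwarz inequality,
$$\mathcal N(U)=\big(U_T,\ b^U-f(Z^U)\big)$$
is a continuous polynomial map from $\mathcal X$ to $L^\infty\times\mathcal B$. Its derivative at $Y^*$ is
$$\mathcal LU=\big(U_T,\ b^U-Df(Z^*)Z^U\big).$$

LEMMA 3.3. *The operator $\mathcal L$ has a bounded linear right inverse $\mathcal R$. Its kernel contains a process $U^\circ$ with $U_0^\circ=\vartheta\mathbf 1$.*

PROOF. We solve $\mathcal LU=(\zeta,\psi)$ by reducing it to pre-default values. Below, "controlled" means linear in $(\zeta,\psi)$ and bounded by a fixed multiple of $\|\zeta\|_\infty+\|\psi\|_{\mathcal B}$.

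After $\tau$ we have $Z^*=0$, and we take $U=\widehat U$, where $\widehat U_t=\mathbb E_t(\zeta-\int_t^T\psi\,ds)$.

Consider the $k$th period on $\{\tau>t_{k-1}\}$, and put $J=D\Psi_{j(k)}(Y^*)$. Both $J$ and $J^{-1}$ are bounded uniformly in $k$. Apply Lemma 3.2 to $Y^*+\varepsilon U$ and differentiate at $\varepsilon=0$. The term $Q_{j(k)}$ is of order $\varepsilon^2$, so the drift of $JU$ is $J(b^U-Df(Z^*)Z^U)$. For any bounded $\mathcal F_{t_k}$-measurable $\eta_k$, the equation is therefore solved in this period by
$$U_t=J_t^{-1}\,\mathbb E_t\Big(J_{t_k}\big(\mathbb 1_{A_k}\eta_k+\mathbb 1_{A_k^c}\widehat U_{t_k}\big)-\int_t^{t_k}J_s\psi_s\,ds\Big).\tag{7}$$
Write $E_k\eta=p_k^{-1}\mathbb E_{t_{k-1}}(\mathbb 1_{A_k}\eta)$. This operator is a contraction in $L^\infty$ and fixes $\mathcal F_{t_{k-1}}$-measurable variables. The pieces (7) join continuously if
$$\eta_{k-1}=DF_k(y_k^*)\,E_k\eta_k+q_k,\qquad k\ge1.\tag{8}$$
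Here $q_k$ collects the terms of (7) involving $\widehat U$ and $\psi$ at $t=t_{k-1}$, and is set to zero on $\{\tau\le t_{k-1}\}$. It is $\mathcal F_{t_{k-1}}$-measurable and controlled.

We solve (8) on the whole probability space. Eliminating the odd indices gives
$$\eta_{2n}=M\widetilde E_n\eta_{2n+2}+d_n,\qquad n\ge1,$$
where $\widetilde E_n=E_{2n+1}E_{2n+2}$, and $d_n$ is $\mathcal F_{t_{2n}}$-measurable and controlled. Denote by superscripts $+$ and $-$ the components along $w$ and along the complementary invariant subspace of $M$. A solution is given by
$$\eta^-_{2n}=\sum_{l\ge0}M^l\widetilde E_n\cdots\widetilde E_{n+l-1}d^-_{n+l},\qquad \eta_2^+=0,\qquad \eta^+_{2n+2}=\vartheta^{-1}(\eta^+_{2n}-d_n^+).$$
For the last formula, note that $\eta^+_{2n+2}$ is $\mathcal F_{t_{2n}}$-measurable, so that $\widetilde E_n$ fixes it. By Lemma 2.1, these variables are controlled uniformly in $n$. The remaining $\eta_k$ are given by (8).

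The resulting process $U$ is controlled, and $U_T=\zeta$ because $\tau<T$. Itô's formula for $|U|^2$, Young's inequality and localization give
$$\|Z^U\|_{[0,T]}^2\le C\big(\|U\|_\infty^2(1+\|Z^*\|_{[0,T]}^2)+\|U\|_\infty\|\psi\|_{\mathcal B}\big).$$
This also bounds $b^U=Df(Z^*)Z^U+\psi$ in $\mathcal B$, and we have constructed $\mathcal R$.

Finally, take $(\zeta,\psi)=0$ and $\eta_{2n}=\vartheta^{1-n}w$ for $n\ge1$. Then (7) and (8) define an element $U^\circ$ of the kernel, and $U^\circ_0=\vartheta\mathbf 1$ by (5). □

We can now state the first main result.

THEOREM 3.1. *There exists $\varepsilon>0$ with the following property. For every $\mathcal F_T$-measurable endowment $\xi$ with $\|\xi-\xi^*\|_\infty<\varepsilon$, there are equilibria $\lambda(u)$, $u\in[0,1]$, along which the certainty equivalent of every investor is strictly increasing. In particular, (6) has a continuum of bounded solutions with terminal value $\xi$.*

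PROOF. Consider the equation
$$\mathcal N(Y^*+uU^\circ+\mathcal Rx)=(\xi,0)$$
for $x\in L^\infty\times\mathcal B$. It holds at $(u,\xi,x)=(0,\xi^*,0)$. There the derivative of the left-hand side in $x$ is the identity, and its derivative in $u$ is zero. The implicit function theorem gives a $C^1$ solution $x(u,\xi)$ near $(0,\xi^*)$, with $\partial_ux(0,\xi^*)=0$.

The process $Y(u,\xi)=Y^*+uU^\circ+\mathcal Rx(u,\xi)$ is a bounded solution of (6) with terminal value $\xi$, and $\partial_uY_0(0,\xi^*)=\vartheta\mathbf 1$. By continuity, all coordinates of $\partial_uY_0$ are negative near $(0,\xi^*)$. We apply Lemma 3.1 and reparametrize $u$. □

**4. Markovian endowments.** The endowment $\xi^*$ depends on the path of $X$. We now replace it by a function of $X_T$. The successive periods will be encoded by increasingly fine stripes in the plane, and each default event will be resolved in many small steps.

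4.1. *Small solutions.* Choose $C_0$ such that $|f(z)-f(z')|\le C_0(|z|+|z'|)|z-z'|$, and set $\rho=1/(8C_0)$. A bounded solution of (6) on $[r,t]$ is *small* if $\|Z\|_{[r,t]}<\rho$. It is *Markovian* if $Y_s$ and $Z_s$ are Borel functions of $(s,X_s)$. For a bounded $\mathcal F_t$-measurable $\zeta$, let $[\zeta]_{r,t}$ denote the $\|\cdot\|_{[r,t]}$ norm of the integrand in its martingale representation. Note that $[\zeta]_{r,t}\le\|\zeta\|_\infty$.

The following lemma is a version of standard small-data estimates (compare [5, 16]).

LEMMA 4.1. *Let $(Y,Z)$ be a small solution on $[r,t]$.*

(i) *Let $\zeta$ be bounded and $\mathcal F_t$-measurable, and let $d=[\zeta-Y_t]_{r,t}$ satisfy $\|Z\|_{[r,t]}+2d<\rho$. Then there is a small solution $(Y',Z')$ with $Y'_t=\zeta$ and $\|Z'-Z\|_{[r,t]}\le2d$. It is Markovian if $(Y,Z)$ is Markovian and $\zeta$ is a function of $X_t$.*

(ii) *Every small solution $(Y',Z')$ satisfies $|Y_s'-Y_s|^2\le4\,\mathbb E_s|Y_t'-Y_t|^2$ for $s\in[r,t]$.*

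PROOF. For nonnegative predictable processes $a$ and $b$, we have
$$\mathbb E_\sigma\Big(\int_\sigma^tab\,ds\Big)^2\le4\|a\|_{[r,t]}^2\,\mathbb E_\sigma\int_\sigma^tb^2ds.$$
This follows by duality, since every square-integrable martingale $N$ satisfies $\mathbb E\int_r^t N^2a^2ds\le\|a\|_{[r,t]}^2\,\mathbb E\sup_{s\le t} N_s^2\le4\|a\|_{[r,t]}^2\,\mathbb EN_t^2$. Consequently, if $Z'$ and $Z''$ have norm at most $\rho$, then
$$\mathbb E_\sigma\Big(\int_\sigma^t|f(Z')-f(Z'')|\,ds\Big)^2\le\frac14\,\mathbb E_\sigma\int_\sigma^t|Z'-Z''|^2ds.\tag{9}$$

For (i), map $Z'$ to the integrand of $\zeta-\int_r^tf(Z')\,ds$. By (9), this map has Lipschitz constant $\frac12$ on the closed ball of radius $2d$ about $Z$. It moves the center by $d$, so it has a fixed point in the ball. In the Markovian case, the Markov property shows that it preserves the closed set of integrands of the form $z(s,X_s)$.

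For (ii), let $\Delta$ denote the difference of the two solutions, and let $A^2=|\Delta Y_s|^2+\mathbb E_s\int_s^t|\Delta Z|^2$. Take conditional $L^2$ norms in
$$\Delta Y_s+\int_s^t\Delta Z\,dX=\Delta Y_t-\int_s^t\Delta f.$$
By (9), we get $A\le(\mathbb E_s|\Delta Y_t|^2)^{1/2}+\frac12A$. □

4.2. *Refinement of an endowment.* Let $y_k(u)$ be as in Proposition 2.2, and let $\Lambda$ be a uniform bound for $|\partial_\pi c_k(y_k(u),\pi)|$. Fix a finite grid in $[0,1]$ that contains $0$, $1$ and both values of $p_k$, with mesh at most $\rho/(16\Lambda)$.

A *state* is a pair $(k,\pi)$, with $k\ge1$ and $\pi$ in the grid, where $(k,1)$ is identified with $(k+1,p_{k+1})$. Its *value* is $c_k(y_k(u),\pi)$. By Definition 2.1, this is consistent with the identification. The states $(k,0)$ are *final*, and their values $R_k$ do not depend on $u$.

Any other state can be written as $(k,\pi)$ with $0<\pi<1$. Let $\pi^-<\pi<\pi^+$ be the neighboring grid points, and write $\pi=\theta\pi^++(1-\theta)\pi^-$. Consider the Markov chain that moves to $(k,\pi^+)$ with probability $\theta$ and to $(k,\pi^-)$ otherwise. It spends a bounded expected time at each level $k$. From $(k,p_k)$ it reaches the next level with probability $p_k\le\frac12$. Hence the expected number $m$ of steps needed to reach a final state is finite, and
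$$m(k,\pi)=1+\theta\,m(k,\pi^+)+(1-\theta)\,m(k,\pi^-).\tag{10}$$

A *configuration* $S$ consists of finitely many disjoint open rectangles, called *cells*, with a state assigned to each. The cells have sides parallel to the axes, may be unbounded, and cover $\mathbb R^2$ up to a null set. We write $S(x)$ for the state at $x$ and $g_S^u(x)$ for its value.

DEFINITION 4.1. A configuration is *tame* if the following conditions hold.

(a) There is a radius such that, for every $u$, the essential oscillation of $g^u_S$ on each disc of that radius is at most $\rho/8$.

(b) There are bounded Markovian solutions $(Y^u,Z^u)$ with $Y_T^u=g_S^u(X_T)$, and a finite partition of $[0,T]$, such that $\sup_u\|Z^u\|_{[r,t]}<\rho$ on each interval $[r,t]$ of the partition.

By Lemma 4.1(ii), the map $u\mapsto Y^u$ is then continuous in the supremum norm.

Let $K$ be a compact rectangle inside a cell with nonfinal state $(k,\pi)$, and let $j=j(k)$. The *refinement* $S_n$ agrees with $S$ outside $K$. At $x\in K$, its state is $(k,\pi^+)$ if the fractional part of $nx^j$ is less than $\theta$, and $(k,\pi^-)$ otherwise. Only the cell containing $K$ is subdivided. The next result shows that fine stripes have almost no effect until shortly before $T$.

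PROPOSITION 4.1. *Let $S$ be tame and let $t^*<T$. Then $S_n$ is tame for large $n$, and its solutions satisfy*
$$\sup_u\Big(\big\|\sup_{t\le t^*}|Y_t^{n,u}-Y_t^u|\big\|_\infty+\|Z^{n,u}-Z^u\|_{[0,t^*]}\Big)\longrightarrow0 .$$

PROOF. All estimates below are uniform in $u$, which we omit from the notation.

*Step 1: existence near $T$.* A sufficiently small disc either misses $K$ or lies in the cell containing $K$. In the second case, it meets only the values of $(k,\pi)$ and $(k,\pi^\pm)$, which differ by at most $\rho/8$. Thus (a) holds for $S_n$ with a radius $\ell$ independent of $n$. Conditioning at a stopping time gives
$$[g_{S_n}(X_T)]_{r,T}^2\le(\rho/8)^2+C\,\mathbb P(|X_{T-r}|\ge \ell).$$
Fix $r\in\,]t^*,T[$ in the last interval of the partition, so close to $T$ that the right-hand side is at most $(\rho/4)^2$. Lemma 4.1(i), applied to the zero solution, gives Markovian solutions $Y^n$ on $[r,T]$ with $Y_T^n=g_{S_n}(X_T)$ and $\|Z^n\|_{[r,T]}\le\rho/2$.

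*Step 2: convergence at time $r$.* Extend the stripes to the whole plane. Let $\pi^n_T\in\{\pi^-,\pi^+\}$ be the label of the stripe containing $X_T$, and let $\pi_t^n=\mathbb E_t\pi_T^n$. By Lemma 3.2, $\widetilde Y^n=c_k(y_k,\pi^n)$ solves (6). This solution is small, since its integrand has norm at most $\Lambda(\pi^+-\pi^-)\le\rho/8$. For fixed $t<T$, Gaussian smoothing of the periodic stripes gives $\|\pi^n_t-\pi\|_\infty\to0$. Hence $\|\widetilde Y_t^n-c\|_\infty\to0$, where $c=c_k(y_k,\pi)$.

Fix $t\in[(r+T)/2,T[$, and let $H_t$ be the event that exactly one of $X_t$ and $X_T$ lies in $K$. We apply Lemma 4.1(ii) on $[t,T]$. On $\{X_t\notin K\}$ we compare $Y^n$ with $Y$. On $\{X_t\in K\}$ we compare $Y^n$ with $\widetilde Y^n$, and $Y$ with the constant solution $c$. In each case the terminal values agree almost surely outside $H_t$. Therefore
$$|Y^n_t-Y_t|^2\le C\,\mathbb P(H_t\mid\mathcal F_t)+C\|\widetilde Y^n_t-c\|_\infty^2 .$$
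Applying Lemma 4.1(ii) on $[r,t]$, we obtain
$$\limsup_n\|Y^n_r-Y_r\|^2_\infty\le C\,\|\mathbb P(H_t\mid\mathcal F_r)\|_\infty\le\frac{C}{T-r}\,\mathbb E\operatorname{Leb}\big(K\,\triangle\,(K-X_{T-t})\big).$$
The last step uses the bound on the conditional density of $X_t$ given $\mathcal F_r$. Letting $t\uparrow T$ shows that $\|Y^n_r-Y_r\|_\infty\to0$.

*Step 3: extension to $[0,r]$.* Add $r$ to the partition. Apply both parts of Lemma 4.1 successively to the finitely many intervals before $r$, going backward in time. For large $n$, this extends $Y^n$ to $[0,T]$, and it gives (b) and the stated convergence. □

4.3. *Passage to the limit.* Repeated refinement removes the dependence on $u$ from the endowment while preserving it in the solution.

THEOREM 4.1. *There is a Borel function $g:\mathbb R^2\to\mathbb R^I$, taking at most three values, such that the endowment $\xi=g(B_T,W_T)$ admits a continuum of equilibria. Each of them is a Borel function of $(t,B_t,W_t)$.*

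PROOF. Let $S^0$ have the single cell $\mathbb R^2$, with state $(1,p_1)$. It is tame, with the constant solutions $y_0(u)$. Fix $\varepsilon>0$ with $4\varepsilon<|y_0(1)-y_0(0)|$.

We construct tame configurations $S^l$, with solutions $(Y^{l,u},Z^{l,u})$, in rounds. At the start of a round, list the nonfinal cells. In each of them choose a compact rectangle carrying at least half of its probability under the law of $X_T$. Then refine these rectangles one at a time, as follows.

Given $S^l$ and the next rectangle $K$, choose $r_l<T$, larger than $T-2^{-l}$ and than all earlier choices, such that
$$\sup_u\mathbb E\,|Y^{l,u}_{r_l}-g^u_{S^l}(X_T)|\le2^{-l}.\tag{11}$$
This is possible because $u\mapsto Y^{l,u}$ is continuous on the compact set $[0,1]$. Let $S^{l+1}$ be a tame refinement on $K$, with $n$ so large that
$$\sup_u\Big(\big\|\sup_{t\le r_l}|Y^{l+1,u}_t-Y_t^{l,u}|\big\|_\infty+\|Z^{l+1,u}-Z^{l,u}\|_{[0,r_l]}\Big)\le\varepsilon2^{-l}\tag{12}$$
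and
$$\mathbb E\,m(S^{l+1}(X_T))\le\mathbb E\,m(S^l(X_T))-\tfrac12\,\mathbb P(X_T\in K).\tag{13}$$
Proposition 4.1 gives (12). For (13), note that the two kinds of stripes asymptotically receive the fractions $\theta$ and $1-\theta$ of the probability of $K$, and use (10).

By (13), each round lowers the expectation of $m$ by at least a quarter of the probability of the nonfinal cells at its start. Since $m\ge0$, this probability tends to zero. Final cells are never changed. Hence, for almost every $x$, the sequence $g^u_{S^l}(x)$ is eventually equal to some $g(x)\in\{R_1,R_2,R_3\}$ that does not depend on $u$. We set $g=R_1$ on the exceptional null set.

By (12), the solutions converge on every $[0,t]$ with $t<T$ to a Markovian solution $(Y^u,Z^u)$ of (6). It is bounded, by the estimate in Lemma 3.1. By (11) and (12), $Y^u_{r_l}\to g(X_T)$ in $L^1$. Lemma 3.1 now shows that $\lambda^u=\langle\mu^u\rangle$ is an equilibrium for $g(X_T)$, with certainty equivalents $Y_0^u$.

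Finally, $u\mapsto Y_0^u$ is continuous, being a uniform limit of continuous functions, and $|Y_0^u-y_0(u)|\le2\varepsilon$. By the choice of $\varepsilon$ it is not constant. It therefore takes a continuum of values, and distinct values correspond to distinct equilibria. □

## REFERENCES

[1] BENSOUSSAN, A. and FREHSE, J. (2002). Smooth solutions of systems of quasilinear parabolic equations. *ESAIM Control Optim. Calc. Var.* **8** 169–193.

[2] BIELECKI, T. R., JEANBLANC, M. and RUTKOWSKI, M. (2008). Pricing and trading credit default swaps in a hazard process model. *Ann. Appl. Probab.* **18** 2495–2529.

[3] CALVET, L. E. (2001). Incomplete markets and volatility. *J. Econom. Theory* **98** 295–338.

[4] CHOI, J. H. and LARSEN, K. (2015). Taylor approximation of incomplete Radner equilibrium models. *Finance Stoch.* **19** 653–679.

[5] DELBAEN, F. and TANG, S. (2010). Harmonic analysis of stochastic equations and backward stochastic differential equations. *Probab. Theory Related Fields* **146** 291–336.

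[6] ESCAURIAZA, L., SCHWARZ, D. C. and XING, H. (2022). Radner equilibrium and systems of quadratic BSDEs with discontinuous generators. *Ann. Appl. Probab.* **32**.

[7] FAN, S., HU, Y. and TANG, S. (2026). Systems of quadratic BSDEs with unbounded terminal data. arXiv:2611.29271.

[8] HU, Y. and TANG, S. (2016). Multi-dimensional backward stochastic differential equations of diagonally quadratic generators. *Stochastic Process. Appl.* **126** 1066–1086.

[9] JACKSON, J. and ŽITKOVIĆ, G. (2021). Existence and uniqueness for non-Markovian triangular quadratic BSDEs. arXiv:2101.12302.

[10] KARDARAS, C., XING, H. and ŽITKOVIĆ, G. (2015). Incomplete stochastic equilibria for dynamic monetary utility. arXiv:1505.07224.

[11] KATOK, A. and HASSELBLATT, B. (1995). *Introduction to the Modern Theory of Dynamical Systems.* Cambridge Univ. Press.

[12] KAZAMAKI, N. (1994). *Continuous Exponential Martingales and BMO.* Lecture Notes in Math. **1579**. Springer.

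[13] KEHOE, T. J. and LEVINE, D. K. (1985). Comparative statics and perfect foresight in infinite horizon economies. *Econometrica* **53** 433–453.

[14] MÜLLER, S. and ŠVERÁK, V. (2003). Convex integration for Lipschitz mappings and counterexamples to regularity. *Ann. of Math.* **157** 715–742.

[15] SEKINE, M. (2026). Mean-field equilibrium price formation under single-default risk. arXiv:2607.17502.

[16] TEVZADZE, R. (2008). Solvability of backward stochastic differential equations with quadratic growth. *Stochastic Process. Appl.* **118** 503–515.

[17] WESTON, K. and ŽITKOVIĆ, G. (2020). An incomplete equilibrium with a stochastic annuity. *Finance Stoch.* **24** 359–382.

[18] XING, H. and ŽITKOVIĆ, G. (2018). A class of globally solvable Markovian quadratic BSDE systems and applications. *Ann. Probab.* **46** 491–550.

[19] ŽITKOVIĆ, G. (2012). An example of a stochastic equilibrium with incomplete markets. *Finance Stoch.* **16** 177–206.
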